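# Optimal tolerance of linear optical gates to frequency and temporal mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon distinguishability in linear optical quantum computing is usually analyzed one circuit at a time, or to first order in the mismatch. We consider all heralded circuits built from frequency-independent optics, photon counters and feed-forward, with no assumption that the mismatch is small. Suppose that the data photons and $N$ ancilla photons have a mixed wave-packet state with eigenvalues $\lambda_0>\lambda_1\ge\dots$. We prove that the least possible infidelity of a controlled-NOT gate is $(10+o(1))\,w/N$, where $w=\sum_{c\ge1}\lambda_c/(\lambda_0-\lambda_c)$. Any amount of Gaussian time jitter can therefore be tolerated. With feed-forward, infidelity $\delta$ is reached at constant success probability using $O(1/\delta)$ photons on average, which is also optimal. We further show that distilling several photons jointly is asymptotically no better than distilling them separately.

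## I. INTRODUCTION

Single photons, beamsplitters and photon counters suffice for quantum computation [1]. In linear optical quantum computing (LOQC) a qubit is one photon shared between two rails. Gates are performed by interfering the data photons with ancilla photons and accepting only certain counter readings. The interference is degraded when the photons differ in spectrum or arrival time.

Rohde and Ralph [2] calculated this effect for a heralded controlled-NOT (CNOT) gate with two ancilla photons. They found that 99% fidelity requires timing errors below about a tenth of the inverse bandwidth. Later studies have given error models and fidelity laws for other circuits [3–5], and a first-order framework for entangled-state generators [6].

Mismatch can also be reduced by photon distillation, introduced by Sparrow and Birchall [7] and improved by Marshall [8]. Fourier protocols turn $N$ photons of error $\epsilon$ into one photon of error $\epsilon/N+O(\epsilon^2)$ [9,10]. Somhorst *et al.* [11] proved that this first-order coefficient is optimal, which is the closest earlier result to ours. It concerns one output photon, with $\epsilon\to0$ at fixed $N$. A gate has several outputs, and its data photons carry a mismatch which distilling the ancillas does not remove. To our knowledge the best attainable gate fidelity has not been determined.

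In this paper we determine it, including the constant, for fixed mismatch and large $N$. Section II sets out the model. In Sec. III we illustrate the method on the simpler problem of distilling several photons. In Sec. IV we bound the fidelity of every gate, construct a gate which meets the bound, and calculate its total photon cost. Section V concludes.

## II. REPRESENTATION OF PHOTONS AND CIRCUITS

A source whose emission time or frequency fluctuates produces photons with a mixed wave-packet state

$$
\rho=\sum_{c\ge0}\lambda_c|e_c\rangle\langle e_c| .
$$

We call the orthonormal wave-packets $e_c$ *colors*. There may be infinitely many. We assume that photons are emitted independently and that the largest eigenvalue $\lambda_0$ is nondegenerate. The desired wave-packet is $e_0$, and a photon of any other color is a *stray*. We define

$$
x_c=\frac{\lambda_c}{\lambda_0},\qquad w=\sum_{c\ge1}\frac{x_c}{1-x_c}. \tag{1}
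$$

The sum is finite. For small $\epsilon=1-\lambda_0$ we have $w=\epsilon+O(\epsilon^2)$.

A *circuit* uses at most $N$ ancilla photons, each entering in its own spatial mode in the state $\rho$. It may contain vacuum modes, beamsplitters, phase shifters and photon counters, all of which treat the colors alike. Later elements may depend on earlier counts. The output rails are not measured.

Loss is equivalent to a counter whose reading is ignored, and we send any unused ancillas to such a counter. For a given list of all counts, the circuit is then a fixed interferometer followed by a projection onto those counts. We take the direct sum over accepted lists. Random choices and dark counts merely attach weights to the summands.

Let $a_{m,c}$ annihilate a photon of color $c$ in spatial mode $m$. Every circuit has the following two properties.

*Color symmetry.* The number of photons of each color is conserved. Moreover the interferometer and the projection commute with the recoloring operator $\sum_m a_{m,c}^\dagger a_{m,0}$ and its adjoint.

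*Color factorization.* Fix the color of every input photon, and the number of photons of each color in every counted mode. If the input is a product over colors, then so is the conditional output. This holds because both the interferometer and the color-resolved projection are tensor products over colors. The true output is a mixture of these conditional states.

## III. THE PHOTON DISTILLER

We begin with a circuit whose target $|T\rangle$ has one photon of color 0 in each of $M$ output rails. Let $P$ be its success probability and $F$ its fidelity given success.

### A. Bounding the distiller fidelity

We purify ancilla $i$ as $\sum_c\sqrt{\lambda_c}\,a_{i,c}^\dagger|0\rangle|c\rangle_i$ and call the auxiliary factors the *record*. Let $\Phi$ be the unnormalized accepted state of the outputs, the counted modes and the record, so that $\|\Phi\|^2=P$.

Fix a color $c\ge1$ and write $x=x_c$, $s=\sqrt{x}$ and

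$$
E=\sum_m a_{m,c}^\dagger a_{m,0}=E_o+E_d,\qquad R=\sum_{i=1}^N|c\rangle\langle0|_i .
$$

Here $E_o$ acts on the outputs and $E_d$ on the counted modes. The relations

$$
E^\dagger\Phi=sR\Phi,\qquad R^\dagger\Phi=sE\Phi \tag{2}
$$

hold for each purified input photon, and color symmetry carries them through the circuit.

Next we introduce

$$
A=sR-E_d^\dagger,\qquad B=R-sE_d^\dagger .
$$

Let $D_r$ and $D_d$ be the population of color 0 minus that of color $c$, in the record and in the counted modes respectively. Then $[R^\dagger,R]=D_r\le N$ and $[E_d^\dagger,E_d]=D_d$, so

$$
[B^\dagger,A]=s(D_r-D_d),\quad [B^\dagger,B]=D_r-xD_d,\quad [A,A^\dagger]=D_d-xD_r. \tag{3}
$$

Consider the partial inner products

$$
f=\langle T|\Phi\rangle,\qquad y=\langle T|E_o^\dagger|\Phi\rangle .
$$

These are vectors on the counted modes and the record, and $\|f\|^2=PF$. The target contains no stray, so $\langle T|E_o=0$. Equation (2) therefore gives

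$$
Af=y,\qquad B^\dagger f=0 .
$$

Color conservation gives $(D_r-D_d)f=Mf$. From Eq. (3) we obtain

$$
\langle Bf|y\rangle=sM\|f\|^2,\qquad \|Bf\|^2\le[(1-x)N+xM]\,\|f\|^2 .
$$

The Cauchy–Schwarz inequality now yields

$$
\|y\|^2\ge\frac{xM^2}{(1-x)N+xM}\,PF . \tag{4}
$$

It remains to relate $y$ to an error probability. Let $p_c$ be the probability that the circuit accepts and its output contains exactly one stray, of color $c$. Expand the record and the counted modes in their color-resolved bases. By color factorization, each component of $\Phi$ has the form $\phi_0\otimes\phi_c\otimes\phi_{\rm rest}$. The corresponding component of $y$ is

$$
\sum_m\langle a_{m,0}T|\phi_0\rangle\,\langle 1_m|\phi_c\rangle\,\langle0|\phi_{\rm rest}\rangle .
$$

Suppose that the vectors $a_{m,0}|T\rangle$ are orthogonal, each with squared norm $\nu$. Then $\sum_m|\langle a_{m,0}T|\phi_0\rangle|^2\le\nu\|\phi_0\|^2$. Applying Cauchy–Schwarz to the sum over $m$ and adding all components gives

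$$
\|y\|^2\le\nu\,p_c . \tag{5}
$$

For the distiller $\nu=1$, and $\sum_cp_c\le P(1-F)$. Every distiller therefore obeys

$$
\frac{1-F}{F}\ \ge\ \sum_{c\ge1}\frac{x_cM^2}{(1-x_c)N+x_cM}\ \ge\ \frac{wM^2}{N+wM}. \tag{6}
$$

This holds for all $N$ and $M$ and to all orders in the mismatch. Setting $M=1$ and expanding in $\epsilon$ recovers the coefficient of Ref. [11].

### B. A distiller built from reservoirs

A *reservoir* is a single spatial mode holding a known number $L$ of photons, in a mixture of color-occupation states. One can be made by bunching [7], the optical form of symmetric projection [12]. We send $L$ photons into a balanced $L$-port and accept if every port but the first is empty.

An input coloring with occupations $n_c$ is accepted with probability $L^{-L}\prod_cn_c!$, and there are $L!/\prod_cn_c!$ such colorings. The stray occupations $k_c$ thus have probability proportional to $\prod_{c\ge1}x_c^{k_c}$. They are independent geometric variables with means $x_c/(1-x_c)$, conditioned on their sum $K$ being at most $L$.

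Without the conditioning, $\mathbb E(1+t)^K=\prod_c[1-tx_c/(1-x_c)]^{-1}$. This is bounded coefficient by coefficient by $(1-wt)^{-1}$. Conditioning on $K\le L$ only lowers the moments of $K$. Writing $(K)_r=K(K-1)\cdots(K-r+1)$, we have

$$
\mathbb E\,(K)_r\le r!\,w^r\qquad\text{for all } r \text{ and } L. \tag{7}
$$

The number of strays stays bounded however large the reservoir becomes.

If we split off and count $L-1$ photons, the remaining photon is a stray with probability $\mathbb EK/L\le w/L$. Using $M$ separate reservoirs gives $1-F\le Mw/\lfloor N/M\rfloor$. Together with Eq. (6), this shows that the optimal infidelity at fixed $M$ is

$$
1-F=(1+o(1))\,\frac{wM^2}{N}. \tag{8}
$$

Joint processing thus brings no asymptotic advantage. With unrestricted quantum operations, by contrast, the infidelity scales as $M/N$ [13]. The additional factor of $M$ comes from color factorization.

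## IV. THE CONTROLLED-NOT GATE

### A. Characterizing the gate

It costs nothing to treat an arbitrary unitary $G$ on $q$ dual-rail qubits. The CNOT gate has $q=2$.

Data photon $j$ has color $c$ with probability $\mu_{jc}$, independently of the other photons and of the logical state. We assume that $\mu_{j0}>0$, and that $\mu_{jc}>0$ whenever $\lambda_c>0$. We define

$$
\mu=\prod_j\mu_{j0},\quad z_{jc}=\frac{\mu_{jc}}{\mu_{j0}},\quad u_j=\sum_{c\ge1}\frac{z_{jc}}{1-x_c},\quad \Gamma=2q^2w+\sum_{j=1}^qu_j . \tag{9}
$$

If data and ancillas come from identical sources, then $u_j=w$.

For a logical input $\psi$, the target is $G\psi$ with all photons in color 0. As in Ref. [2], an incorrect output wave-packet counts as an error. We let $F_{\min}$ be the worst-case fidelity given success, counting it as zero if some input never succeeds. Since a gate normally acts on part of a register, we allow $\psi$ to be entangled with a reference system.

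Let $\delta_N$ be the infimum of $1-F_{\min}$ over all circuits with at most $N$ ancillas. Implied constants below may depend on $G$ and on the color distributions, but not on $N$ or $\psi$.

### B. Bounding the gate fidelity

Let each data qubit be maximally entangled with its own reference qubit. Let $T$ be the resulting target, including the references, and let $\delta<1/2$ be the infidelity on this input.

Fix a color $c\ge1$. Write $\Phi$ for the accepted state when all data photons have color 0. Write $\Phi_j$ for the accepted state when data photon $j$ alone has color $c$. Define $f$ and $y$ as before, and put

$$
g_j=\langle T|\Phi_j\rangle,\qquad h_j=\langle T|E_o^\dagger|\Phi_j\rangle .
$$

We first show that these vectors bound three disjoint kinds of error.

1. *No data photon is stray, but a stray is output.* The vectors $a_{m,0}|T\rangle$ are orthogonal with $\nu=1/2$. By Eq. (5), color $c$ contributes at least $2\|y\|^2$.

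2. *Data photon $j$ is stray, and no stray is output.* In the color factorization, reference $j$ belongs to the factor of color $c$. In each component it is therefore unentangled with the outputs and the other references. At most half the weight of such a state lies along $T$. The error weight is thus at least the weight along $T$, which is $\|g_j\|^2$.

3. *Data photon $j$ is stray, and a stray is output.* Since $\|E_oT\|^2=q$, the error weight is at least $\|h_j\|^2/q$.

The argument in case 2 applies to any data coloring which contains a stray. Such colorings contribute no more to the fidelity than to the error, so $\mu\|f\|^2\ge P(1-2\delta)$. Rescaling all vectors so that $\|f\|=1$, we obtain

$$
\sum_{c\ge1}\Big[2\|y\|^2+\sum_jz_{jc}\Big(\|g_j\|^2+\frac{\|h_j\|^2}{q}\Big)\Big]\le\frac{\delta}{1-2\delta}, \tag{10}
$$

where $y$, $g_j$ and $h_j$ depend on $c$.

We now apply color symmetry. The operator $E$ acts on the data photons as well, while $R$ refers only to the ancillas. Equation (2) is replaced by

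$$
E^\dagger\Phi=sR\Phi,\qquad sE\Phi=R^\dagger\Phi+s\sum_j\Phi_j,\qquad E^\dagger\Phi_j=sR\Phi_j+\Phi .
$$

Projecting onto $T$ gives

$$
Af=y,\qquad B^\dagger f=-s\sum_jg_j,\qquad Ag_j=h_j-f .
$$

This time $D_rf=D_df$, because $q$ photons of color 0 enter as data and $q$ leave as outputs. Hence $B^\dagger Af=AB^\dagger f$, and

$$
\langle A^\dagger f|g_j\rangle=\langle f|h_j\rangle-1,\qquad
\langle Bf|y\rangle=s\sum_j\big(1-\langle f|h_j\rangle\big). \tag{11}
$$

Equation (3) also gives

$$
\|A^\dagger f\|^2\le(1-x)N+\|y\|^2,\qquad
\|Bf\|^2\le(1-x)N+x\Big\|\sum_jg_j\Big\|^2. \tag{12}
$$

Consider any sequence of circuits with $N\to\infty$ along which $N\delta$ is bounded. By Eq. (10), $y\to0$, and $g_j,h_j\to0$ whenever $z_{jc}>0$. For such $j$, Cauchy–Schwarz applied to Eqs. (11) and (12) gives

$$
\|g_j\|^2\ge\frac{1-o(1)}{(1-x_c)N}.
$$

If $x_c>0$, then every $z_{jc}$ is positive, and in the same way

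$$
\|y\|^2\ge\frac{q^2x_c\,(1-o(1))}{(1-x_c)N}.
$$

We insert these bounds into Eq. (10) for finitely many colors, take $N\to\infty$, and then let the number of colors grow. The result is

$$
\liminf_{N\to\infty}N\delta_N\ge\Gamma . \tag{13}
$$

No assumption has been made about the success probability.

### C. Constructing an optimal gate

Our gate absorbs the data photons into reservoirs and draws the output photons from reservoirs. Bosonic enhancement favors color 0 in both processes, much as it does when a photon is tested against many reference photons [14]. A program state links what is emitted to what is absorbed, as in gate teleportation [15].

To reach Eq. (13), we let the same ancillas serve for both absorption and emission. We use two banks of reservoirs, in a superposition of the two ways of assigning these roles.

**Couplings.** Let $b_c$ be the annihilation operators of a reservoir of size $L$, and put $\gamma_c=b_c/\sqrt L$. We couple it to a mode $a$ through a beamsplitter of reflectivity $1/(L+1)$. If $a$ is initially empty, the reservoir *emits*. If $a$ is found empty afterwards, the reservoir *absorbs*. With suitable phases, the two operations are

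$$
\exp\Big(\sum_c\gamma_ca_c^\dagger\Big)|0\rangle_a,\qquad
{}_a\langle0|\exp\Big(\sum_c\gamma_c^\dagger a_c\Big). \tag{14}
$$

Each is multiplied by $(1+1/L)^{-n/2}$, where $n$ is the reservoir's photon number before emission or after absorption. We always emit first and count last, so these factors are constants.

We also use the fact that any linear map of spatial modes can be realized, up to a scalar, by an interferometer whose spare outputs are found empty. The number of photons passing through each map will be fixed, so these scalars are constants too.

**Layout.** There are $4q$ main reservoirs of size $L$, labeled by a bank $t=1,2$ and an index $m=1,\dots,2q$. Reservoir $(t,m)$ emits into output rail $m$.

Let $a_{ji}$ denote input rail $i\in\{0,1\}$ of qubit $j$. We identify $m$ with a pair $(i,l)$, where $l=1,\dots,q$, and form the orthonormal modes

$$
v_m=q^{-1/2}\sum_je^{2\pi\mathrm i\,jl/q}a_{ji}. \tag{15}
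$$

Mode $v_m$ is divided equally between the absorbing ports of reservoirs $(1,m)$ and $(2,m)$.

**Program.** Extend $G$ by zero to the $q$-photon states outside the logical space. Let $G_{\alpha\beta}$ be its matrix elements, where $\alpha$ lists the occupations of the output rails and $\beta$ those of the modes $v_m$. Attach a variable $\zeta_{tm}$ to each main reservoir. In multi-index notation, with $\mathbf q=(q,\dots,q)$, define

$$
\Lambda(\zeta)=\frac12\sum_{\alpha,\beta}\sqrt{\alpha!\beta!}\;G_{\alpha\beta}
\Big(\zeta_1^{\mathbf q+\alpha}\zeta_2^{\mathbf q-\beta}+\zeta_2^{\mathbf q+\alpha}\zeta_1^{\mathbf q-\beta}\Big). \tag{16}
$$

This is a homogeneous polynomial of degree $d=4q^2$. Like every such polynomial, it is a sum of powers of linear forms, $\Lambda=\sum_{n=1}^J\ell_n^{\,d}$. We borrow the use of this Waring decomposition for state preparation from Ref. [16]. With one more variable $\zeta_0$, the polynomial $\Lambda$ is the coefficient of $\zeta_0^{d(J-1)}$ in

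$$
\prod_{n=1}^J(\zeta_0^d+\ell_n^{\,d})=\prod_{n=1}^J\ \prod_{\omega^d=-1}(\zeta_0-\omega\ell_n). \tag{17}
$$

We add $dJ+1$ auxiliary reservoirs of size $L'=\lceil L^{3/4}\rceil$. One of them only absorbs, and carries the variable $\zeta_0$. Each of the others corresponds to one linear factor in Eq. (17). It emits one photon, which is distributed over the absorbing ports with amplitudes given by the coefficients of that factor.

**Heralding.** Finally we count every reservoir. We accept if each main reservoir holds $L+q$ photons, each emitting auxiliary holds $L'-1$, and the absorbing auxiliary holds $L'+d(J-1)$. Photon number conservation then guarantees exactly $q$ output photons.

### D. Calculating the gate output state

We first ignore strays and replace every $\gamma_0$ and $\gamma_0^\dagger$ by 1. Let the power of each variable record the net number of photons gained by its reservoir. The auxiliary counts select $\Lambda$ from Eq. (17). By Eq. (14), the gate operator is then the coefficient of $\zeta_1^{\mathbf q}\zeta_2^{\mathbf q}$ in

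$$
\Lambda(\zeta)\,\exp\Big(\sum_{t,m}\zeta_{tm}^{-1}a_m^\dagger\Big)|0\rangle\langle0|\exp\Big(\sum_{t,m}\zeta_{tm}v_m\Big), \tag{18}
$$

where $a_m$ is output rail $m$.

Each monomial of $\Lambda$ differs from $\zeta_1^{\mathbf q}\zeta_2^{\mathbf q}$ by $2q$ unit changes of exponent. Only $q$ emissions and $q$ data absorptions are available, so none can cancel. One bank must emit the pattern $\alpha$ and the other must absorb the pattern $\beta$. The exponentials supply $|\alpha\rangle\langle\beta|/\sqrt{\alpha!\beta!}$. Each assignment of roles thus contributes $G/2$, and the total is $G$.

We now restore the strays and the finite reservoir sizes. Fix the data colors and the initial stray occupations, written $k_{tmc}$ for the main reservoirs. Let $K$ be the total number of strays. The final color-0 occupation of a reservoir is fixed by its count and its stray occupations, so we omit it from the state.

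Up to a constant, the exact gate operator is a fixed finite sum of normally ordered products of $dJ+2q$ *hops*. A hop is a sum over colors of a creation operator at a destination times an annihilation operator at an origin. It runs from data to reservoir, from reservoir to reservoir, or from reservoir to output. We split each hop into its color-0 part and its stray part and make two estimates.

First, each $\gamma_0$ or $\gamma_0^\dagger$ acts on a color-0 occupation which is within $K+O(1)$ of the reservoir's size. It therefore contributes a factor $1+O((1+K)/L')$.

Second, a normally ordered product of $r$ stray hops is an $r$-body operator on $K$ photons. Its norm is $O(K^r)$, times a factor $L^{-1/2}$ or $L'^{-1/2}$ for each end which lies in a reservoir. This does not depend on the number of colors.

Hence, for a fixed exponent $C$, every term with two or more stray reservoir ends is $O((1+K)^C/L')$. The unnormalized output is

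$$
V=V_0+V_{\rm out}+V_{\rm in}+O\big((1+K)^C/L'\big). \tag{19}
$$

Here $V_0$ has no stray hop, $V_{\rm out}$ has one stray hop to the output, and $V_{\rm in}$ has one stray hop from the data. In all three the color-0 factors are set to 1. Every data photon must hop, so $V_0$ and $V_{\rm out}$ occur only when no data photon is stray. Likewise $V_{\rm in}$ occurs only when exactly one is.

We have found that $V_0=G\psi\otimes|k\rangle$, where $|k\rangle$ is the stray state of the reservoirs. The other two terms follow from Eq. (18), since the counts do not depend on color. A stray hop at reservoir $(t,m)$ fixes the role of bank $t$, leaving one contribution $G/2$. It also replaces one color-0 hop at that reservoir. Using $|\alpha-1_m\rangle/\sqrt{(\alpha-1_m)!}=a_m|\alpha\rangle/\sqrt{\alpha!}$, we obtain

$$
V_{\rm out}=\frac12\sum_{t,m}\sum_{c\ge1}\sqrt{\frac{k_{tmc}}{L}}\;a_{m,c}^\dagger a_{m,0}\,G\psi\otimes|k-1_{tmc}\rangle . \tag{20}
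$$

Similarly, let $\psi^{(jc)}$ be the input with data photon $j$ recolored to $c$. Then

$$
V_{\rm in}=\frac12\sum_{t,m}\sqrt{\frac{k_{tmc}+1}{L}}\;G\,v_{m,0}^\dagger v_{m,c}\,\psi^{(jc)}\otimes|k+1_{tmc}\rangle . \tag{21}
$$

In Eq. (21), $v_{m,c}$ can only remove photon $j$, and $G$ vanishes unless $v_{m,0}^\dagger$ refills the same qubit. For $m=(i,l)$, Eq. (15) gives

$$
G\,v_{m,0}^\dagger v_{m,c}\,\psi^{(jc)}=q^{-1}G\,\Pi_{ji}\psi ,
$$

where $\Pi_{ji}$ projects qubit $j$ onto the value $i$. With $\pi_{ji}=\|\Pi_{ji}\psi\|^2$, the part of $G\Pi_{ji}\psi$ orthogonal to $G\psi$ has squared norm $\pi_{ji}(1-\pi_{ji})\le1/4$.

The terms within each of Eqs. (20) and (21) are mutually orthogonal, because they leave the reservoirs in different states. We now average over the occupations and the data colors. All moments of $K$ are bounded by Eq. (7). The remainder in Eq. (19) therefore changes the error weight by only $O(L^{-1/2}/L')=o(1/L)$, and $\mathbb E\|V\|^2=\mu+o(1)$. Also $\mathbb E(k_{tmc}+1)\le(1+o(1))/(1-x_c)$, uniformly in $c$. Using $\sum_m\|a_{m,0}G\psi\|^2=q$, we find, uniformly in $\psi$,

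$$
1-F\le\frac{qw}{2L}+\frac{1}{4qL}\sum_ju_j+o(1/L). \tag{22}
$$

The circuit uses $4qL+(dJ+1)L'$ ancillas, so we may take $L=(1-o(1))N/4q$. Equation (22) then matches Eq. (13). We have proved our main result: for every gate $G$,

$$
\boxed{\ \lim_{N\to\infty}N\delta_N=2q^2w+\sum_{j=1}^qu_j\ } \tag{23}
$$

For identical sources the limit is $q(2q+1)w$. In particular, the optimal CNOT gate has

$$
1-F_{\min}=(10+o(1))\,\frac{w}{N}. \tag{24}
$$

Eight of the ten units come from strays in the output, and one comes from each data photon. The limit does not depend on $G$, so an entangling gate is asymptotically as accurate as the best circuit for merely cleaning two qubits.

Reference [2] minimizes over inputs with no reference system. Our upper bound covers that definition directly. For the lower bound, the success-weighted Haar average of the fidelity is at most $[2^q(1-\delta)+1]/(2^q+1)$, with $\delta$ as in Sec. IV B. With that definition the constant in Eq. (24) therefore lies between 8 and 10.

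### E. CNOT gate with Gaussian inputs

Let the spectral amplitudes be proportional to $e^{\mathrm i\omega\tau}e^{-\omega^2/\kappa^2}$. The squared overlap of a shifted packet with an unshifted one is $e^{-\kappa^2\tau^2/4}$.

First let the control photon alone have a fixed delay $\tau$, as in Ref. [2]. Its wave-packet is a superposition of $e_0$ and one orthogonal color. A phase shift on that color commutes with the circuit and changes neither the other inputs nor the target. We may therefore replace the superposition by a mixture. Since $w=0$, Eq. (23) gives

$$
\lim_{N\to\infty}N\delta_N=e^{\kappa^2\tau^2/4}-1 . \tag{25}
$$

Next let every photon have an independent Gaussian delay of standard deviation $\sigma$. We can regard the packet as an oscillator ground state, which a delay displaces by $\kappa\tau/2$. Then $\rho$ is a squeezed thermal state with purity $\mathcal V=(1+\kappa^2\sigma^2)^{-1/2}$. This purity is the two-photon interference visibility. The leading color $e_0$ is a Gaussian of bandwidth $\kappa\sqrt{\mathcal V}$, and

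$$
x_c=\Big(\frac{1-\mathcal V}{1+\mathcal V}\Big)^c . \tag{26}
$$

For small jitter, $10w\approx\frac52\kappa^2\sigma^2$. At $\kappa\sigma=1$, which is ten times the tolerance found in Ref. [2], we have $10w\approx2.4$. Since $w$ is finite for every $\sigma$, there is no jitter threshold.

### F. CNOT gate with feed-forward

So far $N$ has counted the photons in one run. Once the reservoirs are available, the success probability of our gate tends to a positive constant. Indeed, each coupling contributes a factor tending to $e^{-1}$, and the other optical elements do not depend on $L$. Preparing a reservoir by direct bunching, however, succeeds with exponentially small probability.

We now grow reservoirs at linear cost. We measure the relative phase of two reservoirs on a small sample and then combine them constructively. Phase localization has been proposed for adding Fock states of identical photons [17], and recycling strategies are studied in Ref. [18]. Recursive doubling is also used in state purification [19]. Here we must control both the loss and the strays.

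Say that a reservoir has *level* $W$ if Eq. (7) holds with $W$ in place of $w$. Take two independent reservoirs $a$ and $b$ of size $n$ and level $W\le2w$, and put $\eta=n^{-1/3}$. Split each into three modes, with intensity fractions $1-2\eta$, $\eta$ and $\eta$. Let $S=\sum_ca_c^\dagger b_c$, and let $S_1,S_2,S_3$ be the corresponding operators for the three pairs. Counting pairs 2 and 3 behind balanced beamsplitters measures

$$
Z=\tfrac12(S_2+S_2^\dagger)+\tfrac12(S_3-S_3^\dagger)=|Z|e^{\mathrm i\theta}.
$$

We keep the mode $(a_1+e^{-\mathrm i\theta}b_1)/\sqrt2$ and count the orthogonal mode. The number of photons kept is then known.

**Loss.** Fix the occupations, with $K=K_a+K_b$ strays in all. Then

$$
\langle{:}S^\dagger S{:}\rangle\ge(n-K_a)(n-K_b)\ge n(n-K),\qquad \langle{:}(S^\dagger S)^2{:}\rangle\le n^4 .
$$

The second expectation is the trace of a product of two positive two-body density matrices, each of trace $n(n-1)$.

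In normally ordered expectations we may replace $Z$ by $\eta S$ and $S_1$ by $(1-2\eta)S$. Normal ordering changes $|Z|^2$ and $|Z|^4$ by polynomials of degree one and three in the counts. The total of these counts is binomial with mean $4\eta n$. Thus $\xi=|Z|^2/(\eta n)^2$ satisfies

$$
\mathbb E(1-\xi)^2\le 2K/n+O(1/\eta n).
$$

Now $|e^{\mathrm i\theta}-Z/\eta n|=|1-\sqrt\xi|\le|1-\xi|$ and $\|S_1\|\le2n$. It follows that

$$
\mathrm{Re}\langle e^{-\mathrm i\theta}S_1\rangle\ge(1-2\eta)(n-K)-O\big(\sqrt{nK}+\sqrt{n/\eta}\big).
$$

The mean number of photons kept is this expectation plus $(1-2\eta)n$. Averaging over occupations, the mean loss is $O(n^{2/3})$. By Markov's inequality, at least $n'=\lceil2n-n^{5/6}\rceil$ photons are kept, except with probability $O(n^{-1/6})$.

We reject if fewer are kept. Otherwise we trim to exactly $n'$ by repeated weak taps, made weak enough that overshooting has probability at most $n^{-1/6}$. The result is a single spatial mode which is invariant under a phase shift of each color. It is therefore diagonal in the occupations, and so is a reservoir.

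**Strays.** Suppose first that no stray enters pairs 2 and 3. The strays then retain their initial state and are independent of $\theta$. Their $r$th factorial moment in the kept mode is a squared norm: apply $r$ annihilation operators of that mode and sum over their stray colors. On expanding in $a$ and $b$, terms with different numbers of $a$ operators are orthogonal. The triangle inequality bounds the moment by

$$
2^{-r}\sum_{l=0}^r\binom rl^2(K_a)_l\,(K_b)_{r-l},
$$

whose mean is at most $r!\,W^r$.

A stray enters pair 2 or 3 with probability at most $2\eta K$, and at most $K-1$ then remain. This case adds at most $2\eta\,\mathbb E(K)_{r+1}\le2\eta(r+2)!\,W^{r+1}$. The sum of the two contributions is at most

$$
r!\,W^r(1+12\eta Wr^2)\le r!\,\big(We^{\sqrt{12\eta W}}\big)^r .
$$

Trimming cannot add strays, and conditioning on acceptance costs a factor $1+O(n^{-1/6})$. The new reservoir therefore has level $W(1+O(n^{-1/6}))$.

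**Total cost.** We start from bunched reservoirs of a large fixed size and merge them in pairs, repeating any step that fails. Each stage multiplies both the level and the expected cost per stored photon by at most $1+O(n^{-1/6})$. The sizes grow geometrically, so both products converge. A large enough starting size keeps the level at most $2w$ throughout.

A reservoir of size $L$ thus costs $O(L)$ photons on average, and successive available sizes differ by at most a factor of two. Equations (19)–(21) require only bounded moments of $K$. Using these reservoirs with $L'=L$ gives $1-F_{\min}=O(1/L)$. Hence *infidelity $\delta$ is attained with $O(1/\delta)$ photons on average, including all failed preparations, at a success probability bounded below independently of $\delta$.*

This scaling is optimal whenever $\Gamma>0$. Suppose that on the input of Sec. IV B a scheme uses $\bar N$ photons on average and succeeds with probability $P$. Aborting it beyond $2\bar N/P$ photons retains at least half of its successes, and so at most doubles its infidelity. The bound of Sec. IV B then gives $\bar N/P\ge(\Gamma-o(1))/4\delta$ as $\delta\to0$.

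### G. CNOT gate with non-ideal photon counters

Our lower bounds allow frequency-independent loss, dark counts and imperfect number resolution. The constructions assume lossless components and ideal counters.

The bounds do not cover components which select particular times or frequencies, and this restriction is necessary. Suppose that there are only two colors and that two photons meet at a balanced beamsplitter. If a color-resolving counter finds exactly one photon, of color 1, then the other photon must have color 0, since equal colors would have bunched. This would violate Eq. (6). Our results therefore do not decide the conjecture of Ref. [2] on narrowing the counters' time window. They show that arbitrarily high fidelity is possible with no such selection at all.

## V. CONCLUSION

We have determined how well a heralded linear optical gate can tolerate frequency and temporal mismatch. With $N$ ancilla photons of the same quality as the data, the optimal CNOT infidelity is asymptotically $10w/N$. This holds for every wave-packet state with a nondegenerate leading eigenvalue. Synchronization to a fraction of the inverse bandwidth is thus a requirement of particular circuits, and it can be traded for ancilla photons at a known rate. The same method gives the optimal infidelity $wM^2/N$ for distilling $M$ photons.

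The sharp constant refers to the photons in a single run, with no constraint on success probability. Feed-forward retains the optimal scaling at constant success probability when all photons are counted. Our construction has a large overhead and a very small success probability, so it is not a practical design as it stands. The best constant at a prescribed success probability, and the optimum at small $N$, remain open.

## References

[1] E. Knill, R. Laflamme and G. J. Milburn, Nature **409**, 46 (2001).

[2] P. P. Rohde and T. C. Ralph, *Frequency and temporal effects in linear optical quantum computing*, arXiv:quant-ph/0407002.

[3] P. P. Rohde and T. C. Ralph, Phys. Rev. A **73**, 062312 (2006).

[4] R. D. Shaw, A. E. Jones, P. Yard and A. Laing, arXiv:2305.08452.

[5] H. Nakav and O. Firstenberg, arXiv:2609.25861.

[6] S. Bartolucci *et al.*, arXiv:2610.26603.

[7] C. Sparrow, Ph.D. thesis, Imperial College London (2018).

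[8] J. Marshall, Phys. Rev. Lett. **129**, 213601 (2022).

[9] J. Saied, J. Marshall, N. Anand and E. G. Rieffel, arXiv:2404.14217.

[10] F. H. B. Somhorst, B. K. Sauër, S. N. van den Hoven and J. J. Renema, arXiv:2404.14262.

[11] F. H. B. Somhorst *et al.*, arXiv:2601.05947.

[12] J. Fiurášek, arXiv:quant-ph/0403165; H. Yao *et al.*, arXiv:2404.01138.

[13] Z. Li, E. Theil, A. W. Harrow and I. Chuang, arXiv:2605.21570.

[14] U. Chabaud, E. Diamanti, D. Markham, E. Kashefi and A. Joux, Phys. Rev. A **98**, 062318 (2018).

[15] D. Gottesman and I. L. Chuang, Nature **402**, 390 (1999).

[16] A. Aralov, É. Gillet, V. Nguyen, A. Cosentino, M. Walschaers and M. Frigerio, PRX Quantum **7**, 020323 (2026); arXiv:2507.19397.

[17] H. Cable, *Localising relational degrees of freedom in quantum mechanics*, arXiv:quant-ph/0602107, Sec. 3.4.

[18] K. R. Motes *et al.*, arXiv:1603.00533.

[19] A. M. Childs, H. Fu, D. Leung, Z. Li, M. Ozols and V. Vyas, *Streaming quantum state purification*, arXiv:2309.16387.
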